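\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Ends of outer automorphism groups of free products]{A short proof of
one-endedness and semistability for outer automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lyman counted the ends of the outer automorphism group of a free product
  of finite and cyclic groups, and proved that this group is semistable at each end.
  We give a short proof of both theorems.
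  In the one-ended cases the whole group can be built from a copy of $\Z^2$
  by repeatedly adjoining an element that conjugates one infinite-order element
  already present to another.
  A proper homotopy pushing the Cayley graph to infinity extends across each such step.
  For the free product of two finite groups with $\Z$,
  collapsing separating edges maps the spine of Outer Space onto a tree,
  and the same argument applies to the infinite vertex stabilizers.
\end{abstract}
\maketitle

\paragraph{Ends and duality.}
Throughout this paper,
\[ F = A_1 * \cdots * A_n * F_k, \]
where the $A_i$ are nontrivial finite groups and $F_k$ is free of rank $k$.
Bestvina and Feighn~\cite{BF} showed that $\out(F_k)$ is a virtual duality group
by studying its topology at infinity.
Asking whether the same holds for $\out(F)$,
Lyman~\cite{Lyman} proved two theorems about the topology at infinity of this group.
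Our purpose is to give a short proof of them.
The first counts ends.

\begin{THM}[Lyman]\label{ends}
  The group $\out(F)$
  \begin{enumerate}
    \item is finite if $n+k \le 1$ or $(n,k)$ is $(2,0)$ or $(1,1)$;
    \item has infinitely many ends if $(n,k)$ is $(3,0)$, $(2,1)$ or $(0,2)$;
    \item has one end in the remaining cases,
      namely when $n+k \ge 4$ or $(n,k)$ is $(1,2)$ or $(0,3)$.
  \end{enumerate}
\end{THM}

\paragraph{Semistability.}
Let $\Gamma$ be a finitely presented group, and let $X$ be the universal cover
of a finite complex with fundamental group $\Gamma$.
One says that $\Gamma$ is \emph{semistable at each end}, or just \emph{semistable},
if any two proper rays in $X$ that determine the same end are properly homotopic.
The choice of complex does not matter; see~\cite[Chapter 16]{Geoghegan}
or~\cite{Manual}. Finite groups are vacuously semistable.
The main result of~\cite{Lyman} is the following.

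\begin{THM}[Lyman]\label{semistable}
  For all $n$ and $k$, the group $\out(F)$ is semistable at each end.
\end{THM}

By~\cite[Theorem 16.5.1]{Geoghegan} this has a cohomological consequence.

\begin{COR}
  If $G=\out(F)$, then $H^2(G,\Z G)$ is free abelian.
\end{COR}

\paragraph{Earlier proofs.}
One-endedness is due to Vogtmann~\cite{Vogtmann} when $n=0$
and follows from work of Das~\cite{Das} when $k=0$.
Lyman's proof extends Vogtmann's method.
It puts a norm on the spine of Outer Space and pushes paths outward one Whitehead move
at a time, which requires a long case analysis in star graphs.
The case $(n,k)=(2,1)$ is separate:
its ends are counted in~\cite{LymanCAT0}, and its semistability is obtained
in~\cite{Lyman} by manipulating a presentation into an amalgam.
The appendix of~\cite{Lyman} sketches a simpler argument, due to the referee of that paper,
using chains of direct products.
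That sketch assumes $n,k\ge 3$ and gives one-endedness but not semistability.

\paragraph{The present proof.}
Call a subgroup $H$ of a group $\Gamma$ \emph{saturated}
if it contains every $s\in\Gamma$ that conjugates some infinite-order element of $H$ into $H$.
We prove that a finitely presented group is one ended and semistable
as soon as it has a subgroup $\Z^2$ lying in no proper saturated subgroup.
A few commutation relations then verify this hypothesis in every case of
Theorem~\ref{ends}(3).
When $(n,k)=(2,1)$, we read off a splitting of $\out(F)$ over finite groups
from the shapes of the graphs in Outer Space.
No norm, peak reduction or explicit presentation appears.

Apart from textbook facts about ends and trees, we quote three results,
all stated in Section~\ref{setup}:
the classical generators of $\aut(F)$, the contractibility of the spine,
and the fact that semistability is preserved by amalgamation over finite groups.
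Nothing from~\cite{Lyman,LymanCAT0,Vogtmann,Das} is used.

\paragraph{Sources of the ideas.}
Our criterion is a close relative of a combination theorem of
Mihalik~\cite[Theorem 3]{Mihalik86}, restated in~\cite[Section 2]{MihalikHNN},
for groups generated by two semistable subgroups with infinite intersection.
Sliding edges to infinity along strips of conjugation relations is also
a technique of Mihalik's;
see~\cite{MihalikMCG} for a recent application to mapping class groups.
We prove the version we need from scratch, in a form that requires no estimates.
Saturation is modelled on Popa's wq-normality~\cite{Popa}.
The idea of spreading through $\out(F)$ along commuting subgroups
is that of the referee's sketch and of the thickness results in~\cite{BDM,Das}.
That $\out(A_1*A_2*\Z)$ splits over a finite group, with a virtual product of free groups
as a vertex group, is Lyman's discovery; only the derivation given here differs.

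\section{Generators and the spine}\label{setup}

Put $G=\out(F)$ and $m=n+k$, and write $F=B_1*\cdots*B_m$,
where $B_i=A_i$ for $i\le n$ and the other $B_i$ are infinite cyclic.
For $I\subset\{1,\ldots,m\}$, let $B_I$ be the free product of the $B_i$ with $i\in I$.
We drop braces from subscripts, so that $B_{ij}=B_i*B_j$.
An automorphism of $B_I$ is extended to $F$ by the identity on the other factors,
and we use the same symbol for an automorphism and its class in $G$.

\paragraph{Some subgroups.}
The following observation lets us recognize subgroups of $G$.

\begin{lem}\label{inject}
  Let $U$ be a free factor of $F$ that is itself a nontrivial free product.
  The group of automorphisms fixing $U$ pointwise injects into $G$.
\end{lem}

\begin{proof}
  Write $U=U_1*U_2$ with both factors nontrivial.
  The centralizer in $F$ of a nontrivial free factor lies in that factor,
  so the centralizer of $U$ lies in $U_1\cap U_2=1$.
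\end{proof}

For example, suppose $F=U*\langle t\rangle$ with $U$ as in the lemma
and $t$ of infinite order. For $u,v\in U$, let $\phi_{u,v}$ fix $U$ pointwise
and send $t$ to $u^{-1}tv$. These automorphisms form a subgroup
\[ P(U,t)\cong U\times U \]
of $G$.

For $w$ in $B_I$ or in $B_{I^c}$, let $c_I(w)$ be the automorphism
that is $g\mapsto w^{-1}gw$ on $B_I$ and the identity on $B_{I^c}$.
Since conjugating all of $F$ is trivial in $G$, we have
\begin{equation}\label{complement}
  c_I(w)=c_{I^c}(w)^{-1} \quad\text{in } G.
\end{equation}
Suppose $2\le |I|<m$ and $w\in B_I$ has infinite order.
By Lemma~\ref{inject} and~\eqref{complement},
the elements $c_I(w)$ and $c_j(w)$, for $j\notin I$, have infinite order in $G$.

For $i\ne j$, let $E_{ij}$ be the image of $\aut(B_{ij})$ in $G$. It normalizes the subgroup
\[ N_{ij}=\{c_{ij}(w) : w\in B_{ij}\}, \]
which contains elements of infinite order when $m\ge3$.

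\paragraph{Generators.}
The first result we quote is classical.

\begin{thm}[Fouxe-Rabinovitch~\cite{FR}; see also~\cite{Gilbert}]\label{generators}
  The group $\aut(F)$ is generated by
  \begin{enumerate}
    \item the automorphisms of the individual factors $B_i$;
    \item the interchanges of two isomorphic factors;
    \item the \emph{partial conjugations} $c_j(g)$, where $g\in B_i$ and $i\ne j$;
    \item the \emph{transvections} $t\mapsto tg$ and $t\mapsto gt$,
      where $B_j=\langle t\rangle$ is infinite cyclic, $g\in B_i$ and $i\ne j$.
  \end{enumerate}
\end{thm}

Each generator involves at most two factors. Thus for $m\ge2$ the $E_{ij}$ generate $G$.

\paragraph{The spine.}
A \emph{splitting} of $F$ will mean a decomposition as a finite graph of groups
with trivial edge groups, in which each vertex with trivial group has valence at least three.
Two splittings are the same if their Bass--Serre trees are equivariantly isomorphic.
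The splittings with finite vertex groups are partially ordered by collapsing edges,
and the \emph{spine} $K=K(F)$ is the geometric realization of this poset.
The graph of a splitting in $K$ has first Betti number $k$
and exactly $n$ vertices with nontrivial group, these groups being conjugates of the $A_i$.

\begin{thm}[Culler--Vogtmann~\cite{CV} for $n=0$,
  Guirardel--Levitt~\cite{GL} for $n\ge 1$; see also~\cite{KV}]\label{spine}
  If $m\ge2$, then $K$ is contractible, and $G$ acts on $K$
  with finite stabilizers and finitely many orbits of simplices.
\end{thm}

In particular $G$ is finitely presented. We can also dispose of the finite cases.

\begin{proof}[Proof of Theorem~\ref{ends}(1)]
  If $m\le1$, then $\aut(F)$ is finite.
  If $(n,k)=(2,0)$, the only possible graph is a single edge,
  so $K$ has dimension zero. Hence $K$ is a point and $G$ is finite.
  If $F=A_1*\langle t\rangle$, each generator in Theorem~\ref{generators}
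  is either inner or belongs to the finite group of automorphisms
  that preserve $A_1$ and send $t$ into $A_1t^{\pm1}A_1$.
\end{proof}

\paragraph{Splittings over finite groups.}
Our last quoted result is needed only when $G$ has infinitely many ends.
It is proved in~\cite{Mihalik87} for amalgams and HNN extensions,
and the form below follows by induction on the number of edges.

\begin{thm}[Mihalik~\cite{Mihalik87}]\label{finiteedges}
  The fundamental group of a finite graph of groups with finite edge groups
  and finitely presented, semistable vertex groups is semistable.
\end{thm}

\section{One end and semistability}\label{oneend}

This section proves Theorems~\ref{ends} and~\ref{semistable} in the one-ended cases.
The argument has a topological half and an algebraic half.

\begin{prop}\label{criterion}
  Let $\Gamma$ be a finitely presented group with a subgroup $Z\cong\Z^2$.
  If the only saturated subgroup containing $Z$ is $\Gamma$,
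  then $\Gamma$ is one ended and semistable.
\end{prop}

\begin{prop}\label{algebra}
  Suppose that $m\ge4$, or that $m=3$ and $k\ge2$.
  Then $G$ has a subgroup $Z\cong\Z^2$
  such that the only saturated subgroup containing $Z$ is $G$.
\end{prop}

Since $G$ is finitely presented, the two propositions immediately give the following.

\begin{thm}\label{oneendedcase}
  In the cases listed in Theorem~\ref{ends}(3), the group $G$ is one ended and semistable.
  \qed
\end{thm}

\paragraph{Pushing a Cayley graph to infinity.}
Given a finite generating set of a group $H$ and a finite set of relators that hold in $H$,
attach a $2$-cell to the Cayley graph along each relator at each vertex.
We call the resulting locally finite complex $X$ a \emph{Cayley complex} for $H$.
The relators are \emph{not} required to present $H$.
An \emph{evacuation} of $X$ is a proper map
\[ h\colon X^{(1)}\times[0,\infty)\to X \qquad\text{with } h(x,0)=x, \]
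and $H$ is \emph{evacuable} if one of its Cayley complexes has an evacuation.

The group $\Z^2$ is evacuable. Its usual Cayley complex is the plane,
and with $o=(\frac12,\frac12)$ we may take $h(x,\tau)=o+(1+\tau)(x-o)$.

\begin{lem}\label{evacuable}
  A finitely presented evacuable group is one ended and semistable.
\end{lem}

\begin{proof}
  An evacuation remains an evacuation when finitely many relators are added.
  So we may assume that $X$ is the universal cover of a finite presentation complex.
  Let $r_0$ be the proper ray $h(1,\cdot)$, where $1$ is the identity vertex.

  Every proper ray in $X$ is properly homotopic to a proper ray $r$ in $X^{(1)}$
  with $r(0)=1$. The map $(\xi,\tau)\mapsto h(r(\xi),\tau)$
  is a proper map of the quadrant $[0,\infty)^2$
  whose restrictions to the two axes are $r$ and $r_0$.
  Rotating one axis onto the other gives a proper homotopy from $r$ to $r_0$.
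  So there is exactly one proper homotopy class of proper rays, which proves both claims.
\end{proof}

\begin{lem}\label{adjoin}
  Let $H'=\langle H,s\rangle$, where $H$ is evacuable.
  If $s^{-1}as=b$ for some infinite-order elements $a,b\in H$, then $H'$ is evacuable.
\end{lem}

\begin{proof}
  Let $Y$ be a Cayley complex for $H$ with an evacuation,
  and write $a$ and $b$ as words in its generators.
  Adding the generator $s$ and the relator $asb^{-1}s^{-1}$
  gives a Cayley complex $X$ for $H'$.
  The old generators and relators span a subcomplex $W\subset X$,
  which is a disjoint union of translates of $Y$, one for each left coset of $H$.
  A compact set meets only finitely many translates,
  so evacuating each of them gives a proper map $h\colon W^{(1)}\times[0,\infty)\to X$.
  It remains to extend $h$ over $e_g\times[0,\infty)$ for each $g\in H'$,
  where $e_g$ is the $s$-edge from $g$ to $gs$.

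  Let $D_g$ be the new $2$-cell based at $g$.
  It is a square with opposite sides $e_g$ and $e_{ga}$, and its other two sides lie in $W$.
  Fix a representative $g_0$ of each left coset of $\langle a\rangle$ in $H'$.
  The squares $D_{g_0a^j}$, for $j\in\Z$, are distinct and line up to form a strip.
  For $g=g_0a^i$, let
  \[ \Sigma_g\colon[0,1]\times[0,\infty)\to X \]
  be the half of this strip that starts at $e_g$ and leads away from $e_{g_0}$.
  That is, $\Sigma_g$ runs over the squares with $j\ge i$ if $i\ge0$,
  and over those with $j<i$ if $i<0$.
  The square $D_{g_0a^j}$ occurs in at most $|j|+1$ of the half-strips, once in each.
  A compact set meets finitely many squares,
  so the $\Sigma_g$ together form a proper map on the disjoint union of their domains.

  The two infinite sides of $\Sigma_g$ are rays $p_g$ and $q_g$ in $W^{(1)}$,
  starting at $g$ and $gs$. Regard $H'$ as a discrete space. The maps
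  \[
    (g,\xi,\tau)\mapsto h(p_g(\xi),\tau)
    \qquad\text{and}\qquad
    (g,\xi,\tau)\mapsto h(q_g(\xi),\tau)
  \]
  on $H'\times[0,\infty)^2$ are compositions of proper maps, hence proper.
  For each $g$, glue these two quadrants to $\Sigma_g$ along $p_g$ and $q_g$,
  as in Figure~\ref{halfplane}.
  We obtain a map of a half-plane whose boundary consists of
  $h(g,\cdot)$, the edge $e_g$, and $h(gs,\cdot)$.
  Identifying this half-plane with $e_g\times[0,\infty)$, boundary to boundary,
  gives the required extension.
  It is proper because it is proper on each of four closed sets covering its domain:
  $W^{(1)}\times[0,\infty)$, the union of the half-strips,
  and the two unions of quadrants.
\end{proof}

\begin{figure}[ht]
  \begin{center}
  \begin{tikzpicture}
    \fill[black!10] (-0.7,0) rectangle (0.7,2);
    \draw[<->,thick] (-4.6,0) -- (4.6,0);
    \draw[->] (-0.7,0) -- (-0.7,2.1) node[above] {$p_g$};
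    \draw[->] (0.7,0) -- (0.7,2.1) node[above] {$q_g$};
    \fill (-0.7,0) circle (1.5pt);
    \fill (0.7,0) circle (1.5pt);
    \node at (0,1) {$\Sigma_g$};
    \node at (-2.7,1) {$h(p_g(\xi),\tau)$};
    \node at (2.7,1) {$h(q_g(\xi),\tau)$};
    \node[below] at (0,0) {$e_g$};
    \node[below] at (-2.7,0) {$h(g,\cdot)$};
    \node[below] at (2.7,0) {$h(gs,\cdot)$};
  \end{tikzpicture}
  \caption{Extending an evacuation over an $s$-edge.}\label{halfplane}
  \end{center}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{criterion}]
  Call a subgroup of $\Gamma$ \emph{reachable} if it is obtained from $Z$
  by finitely many adjunctions of the kind in Lemma~\ref{adjoin}.
  Reachable subgroups are evacuable.
  Any two of them lie in a third, since we may perform one sequence of adjunctions
  after the other.
  Their union is therefore a subgroup. It is saturated by construction, so it equals $\Gamma$.
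  Being finitely generated, $\Gamma$ is itself reachable, and Lemma~\ref{evacuable} applies.
\end{proof}

\paragraph{Saturated subgroups of $\out(F)$.}
We use saturation only through the following rule.
\begin{quote}
  If a subgroup $N$ of a saturated subgroup $H$ has an element of infinite order,
  then $H$ contains the normalizer of $N$.
\end{quote}
In particular, $H$ contains everything that commutes with or inverts
one of its infinite-order elements.
So if $H$ contains an infinite-order element of each factor of a subgroup $U_1\times U_2$,
then it contains all of $U_1\times U_2$.

\begin{proof}[Proof of Proposition~\ref{algebra}]
  In each case we specify $Z$ and show that a saturated subgroup $H\ge Z$
  contains every $N_{ij}$.
  This suffices, for then $H$ contains every $E_{ij}$ by the rule, and these generate $G$.

  \smallskip
  \emph{Case one: $m\ge4$.}
  Put $J=\{3,\ldots,m\}$, $U=B_{12}$ and $V=B_J$,
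  and choose $u\in U$ and $v\in V$ of infinite order.
  Let $Z=\langle c_3(u),c_4(u)\rangle$, which is isomorphic to $\Z^2$ by Lemma~\ref{inject}.
  For $j\in J$ and $w\in U$, the element $c_j(w)$ commutes with
  at least one of $c_3(u)$ and $c_4(u)$. Therefore
  \begin{equation}\label{across}
    c_j(w)\in H \quad\text{for all } j\in J \text{ and } w\in U.
  \end{equation}
  By~\eqref{complement}, $H$ contains $c_{12}(u)=\prod_{j\in J}c_j(u)^{-1}$.
  This element commutes with $\aut(V)$,
  so $H$ contains the image of $\aut(V)$, and in particular it contains $c_J(v)$.

  In turn, $c_J(v)=c_1(v)^{-1}c_2(v)^{-1}$ commutes with $\aut(U)$, with $c_1(v)$
  and with $c_2(v)$, so all of these lie in $H$.
  The argument for~\eqref{across} now gives $c_i(w)\in H$ for all $i\in\{1,2\}$ and $w\in V$.

  We have shown that $H$ contains all automorphisms of single factors
  and all partial conjugations.
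  The group $N_{ij}$ is generated by the elements $c_{ij}(g)=c_i(g)c_j(g)$
  with $g\in B_i\cup B_j$, each of which is a product of automorphisms of these two kinds.
  So $N_{ij}\le H$.

  \smallskip
  \emph{Case two: $m=3$ and $k\ge2$.}
  Write $B_2=\langle x\rangle$ and $B_3=\langle y\rangle$.
  Let $P=P(B_{12},y)\cong B_{12}\times B_{12}$,
  and let $Z=\langle\phi_{x,1},\phi_{1,x}\rangle\cong\Z^2$. Then $P\le H$.
  Since $c_{12}(w)^{-1}=c_3(w)=\phi_{w,w}$ for $w\in B_{12}$, we get $N_{12}\le H$.

  The element $\phi_{1,x}\colon y\mapsto yx$ of $H$ is an automorphism of $B_{23}$
  fixing $z=xyx^{-1}y^{-1}$. So it commutes with $c_{23}(z)$, and $c_{23}(z)\in H$.
  The automorphism $\sigma$ interchanging $x$ and $y$ inverts $z$.
  So it conjugates $c_{23}(z)$ to its inverse, and $\sigma\in H$.
  Hence $N_{13}=\sigma N_{12}\sigma^{-1}\le H$.
  Finally, $N_{23}$ is generated by $c_{23}(x)=\phi_{x,x}$ and its conjugate by $\sigma$,
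  so $N_{23}\le H$.
\end{proof}

\begin{rem}
  Finiteness of the $A_i$ was used in this section only to know that $G$ is finitely presented.
  Theorem~\ref{generators} holds for any Grushko decomposition,
  so Theorem~\ref{oneendedcase} remains true when the $A_i$ are arbitrary
  nontrivial, finitely generated, freely indecomposable groups other than $\Z$,
  provided that $\out(F)$ is finitely presented.
\end{rem}

\section{Infinitely many ends}\label{manyends}

The following theorem covers the three remaining cases,
and so completes the proofs of Theorems~\ref{ends} and~\ref{semistable}.

\begin{thm}\label{manyendedcase}
  If $(n,k)$ is $(3,0)$, $(2,1)$ or $(0,2)$,
  then $G$ has infinitely many ends and is semistable.
\end{thm}

For $(n,k)=(2,1)$ we need a suitable tree, which we construct after proving the theorem.

\begin{prop}\label{tree}
  Let $F=A_1*A_2*\Z$ and $U=A_1*A_2$.
  Then $G$ acts on a tree without inversions or a global fixed point,
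  with finite quotient and finite edge stabilizers.
  Each vertex stabilizer is either finite or contains $U\times U$ with finite index,
  and the second kind occurs.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{manyendedcase}]
  Suppose first that $(n,k)$ is $(0,2)$ or $(3,0)$.
  The graphs in $K$ then have two or three edges, so $K$ has dimension one and is a tree.
  Thus $G$ is virtually free, and it is semistable by Theorem~\ref{finiteedges}.
  To see that it has infinitely many ends, it is enough to find
  an infinite subgroup of infinite index.
  This is clear for $\out(F_2)\cong GL_2(\Z)$.
  For $(3,0)$, choose nontrivial $a_i\in A_i$ and take the stabilizer
  of the conjugacy class of $a_1a_2$.
  It is infinite because it contains $c_3(a_1a_2)$.
  It has infinite index because, for $j\ge 1$, the automorphism $c_2((a_1a_3)^j)$
  sends $a_1a_2$ to a cyclically reduced word with $4j+2$ syllables.

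  Now let $(n,k)=(2,1)$. By Proposition~\ref{tree},
  the group $G$ splits nontrivially over a finite subgroup, so it has more than one end.
  It contains $\Z^2$, so it has infinitely many.

  Let $\Gamma$ be an infinite vertex stabilizer.
  It contains $U\times U$ with finite index, so it is finitely presented.
  Choose $u\in U$ of infinite order.
  A saturated subgroup of $\Gamma$ containing $\langle u\rangle\times\langle u\rangle$
  contains $U\times U$. It therefore contains a finite-index normal subgroup of $\Gamma$,
  and so equals $\Gamma$ by the normalizer rule.
  Proposition~\ref{criterion} shows that $\Gamma$ is semistable,
  and Theorem~\ref{finiteedges} shows that $G$ is.
\end{proof}

\paragraph{Monogons and bigons.}
Let $F=A_1*A_2*\Z$. The graph of a splitting $S\in K$ contains a unique embedded circle.
Let $\pi(S)$ be the splitting obtained by collapsing all edges off this circle.
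Every vertex group of $\pi(S)$ is nontrivial:
a vertex of the circle with trivial group has a tree attached to it,
and leaves carry nontrivial groups.
Since only two vertices of $S$ have nontrivial group, $\pi(S)$ is of one of two kinds.
\begin{itemize}
  \item A \emph{monogon} has one edge and one vertex,
    with group isomorphic to $A_1*A_2$.
  \item A \emph{bigon} has two edges and two vertices,
    with groups conjugate to $A_1$ and $A_2$.
    A bigon $\Delta$ is itself a vertex of $K$, and $\pi(\Delta)=\Delta$.
\end{itemize}
Let $T$ be the bipartite graph whose vertices are the splittings $\pi(S)$,
with an edge joining a bigon to a monogon whenever the first collapses to the second.
If $S$ collapses to $S'$ in $K$, then $\pi(S)$ equals or collapses to $\pi(S')$.
So $\pi$ is a $G$-equivariant simplicial map $K\to T$, surjective on vertices.
In particular $T$ is connected.

For a monogon $\Lambda$, write $F=U*\langle t\rangle$,
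where $U\cong A_1*A_2$ is the vertex group and $t$ is a stable letter.
The Bass--Serre tree of $\Lambda$ has the cosets $gU$ as vertices,
and an edge from $gU$ to $gtU$ for each $g\in F$.

\begin{lem}\label{lift}
  Any two bigons adjacent in $T$ to a monogon $\Lambda$
  are joined by a path in $K$ that $\pi$ maps into the star of $\Lambda$.
\end{lem}

\begin{proof}
  We saw in Section~\ref{setup} that $K(U)$ is a point. Let $Y$ be the corresponding $U$-tree.
  Let each of $p$ and $q$ be a vertex of $Y$ or the midpoint of an edge.
  In the Bass--Serre tree of $\Lambda$, replace each vertex $gU$ by a copy $gY$ of $Y$,
  and let the edge corresponding to $g$ run from $gp$ to $gtq$.
  This defines a splitting $S(p,q)\in K$ that collapses to $\Lambda$.
  The edge surviving this collapse is nonseparating, so it lies on the circle.
  Hence $\pi(S(p,q))$ is $\Lambda$ or is adjacent to $\Lambda$.

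  Suppose a bigon collapses to $\Lambda$.
  The collapsed edge is a splitting of $U$ with finite vertex groups, so its tree is $Y$.
  The bigon is therefore $S(p,q)$ for some vertices $p$ and $q$ of $Y$.

  If $p$ and $q$ are vertices and $p'$ is the midpoint of an edge at $p$,
  then $S(p',q)$ collapses to $S(p,q)$, by collapsing the orbit of the half-edge $[p,p']$.
  The same holds in the second variable.
  Since $Y$ is connected, moving first $p$ and then $q$ through $Y$ gives the required path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tree}]
  A closed edge path in $T$ alternates between bigons and monogons.
  Stars of vertices of $T$ are contractible, so by Lemma~\ref{lift}
  the path is homotopic to the image of a closed path in $K$.
  As $K$ is simply connected, $T$ is a tree.

  The action preserves the two kinds of vertices, so it has no inversions.
  By Theorem~\ref{spine}, bigons have finite stabilizers and fall into finitely many orbits.
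  Every edge of $T$ contains a bigon, and each bigon lies on at most two edges.
  So edge stabilizers and the quotient are finite.

  Let $\Lambda$ be a monogon, with $U$ and $t$ as above.
  Its stabilizer contains $P(U,t)\cong U\times U$, and we claim that the index is finite.
  Suppose $\Phi\in\aut(F)$ fixes $\Lambda$, so that the Bass--Serre tree
  has an automorphism $f$ with $f(gx)=\Phi(g)f(x)$.
  After changing $\Phi$ by an inner automorphism, we may assume that $f$ fixes the vertex $U$.
  Then $\Phi(U)=U$. Also $f(tU)=\Phi(t)U$ is adjacent to $U$,
  so $\Phi(t)\in Ut^{\epsilon}U$ with $\epsilon=\pm1$.
  Since $\out(U)$ is finite, after a further conjugation by an element of $U$
  we may assume that $\Phi|_U$ belongs to a fixed finite set.
  If $\Phi$ and $\Psi$ have the same restriction to $U$ and the same sign $\epsilon$,
  then $\Psi^{-1}\Phi\in P(U,t)$. This proves the claim.

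  Finally, $G$ is infinite, so it fixes no bigon.
  Nor does it fix a monogon $\Lambda$.
  Indeed, write $U=A*A'$ with $A$ and $A'$ finite, and choose nontrivial $a\in A$ and $a'\in A'$.
  The automorphism that conjugates $A'$ by $t$ and fixes $A$ and $t$
  sends $aa'\in U$ to $at^{-1}a't$, which is not conjugate into $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM}
Jason Behrstock, Cornelia Dru\c{t}u, and Lee Mosher,
\emph{Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity},
Math. Ann. \textbf{344} (2009), 543--595.

\bibitem{BF}
Mladen Bestvina and Mark Feighn,
\emph{The topology at infinity of $\mathrm{Out}(F_n)$},
Invent. Math. \textbf{140} (2000), 651--692.

\bibitem{CV}
Marc Culler and Karen Vogtmann,
\emph{Moduli of graphs and automorphisms of free groups},
Invent. Math. \textbf{84} (1986), 91--119.

\bibitem{Das}
Saikat Das,
\emph{Thickness of $\mathrm{Out}(A_1*\cdots*A_n)$},
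arXiv:1811.00435.

\bibitem{FR}
D.~I. Fouxe-Rabinovitch,
\emph{\"Uber die Automorphismengruppen der freien Produkte. II},
Mat. Sbornik N.S. \textbf{9 (51)} (1941), 183--220.

\bibitem{Geoghegan}
Ross Geoghegan,
\emph{Topological methods in group theory},
Graduate Texts in Mathematics, vol. 243, Springer, New York, 2008.

\bibitem{Gilbert}
N.~D. Gilbert,
\emph{Presentations of the automorphism group of a free product},
Proc. London Math. Soc. (3) \textbf{54} (1987), 115--140.

\bibitem{GL}
Vincent Guirardel and Gilbert Levitt,
\emph{The outer space of a free product},
Proc. London Math. Soc. (3) \textbf{94} (2007), 695--714.

\bibitem{KV}
Sava Krsti\'c and Karen Vogtmann,
\emph{Equivariant outer space and automorphisms of free-by-finite groups},
Comment. Math. Helv. \textbf{68} (1993), 216--262.

\bibitem{Lyman}
R.~A. Lyman,
\emph{One-endedness of outer automorphism groups of free products of finite and cyclic groups},
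arXiv:2305.04986.

\bibitem{LymanCAT0}
R.~A. Lyman,
\emph{When is the Outer Space of a free product CAT(0)?},
arXiv:2209.04711.

\bibitem{Mihalik86}
Michael Mihalik,
\emph{Semistability at $\infty$ of finitely generated groups, and solvable groups},
Topology Appl. \textbf{24} (1986), 259--269.

\bibitem{Mihalik87}
Michael Mihalik,
\emph{Semistability at $\infty$, $\infty$-ended groups and group cohomology},
Trans. Amer. Math. Soc. \textbf{303} (1987), 479--485.

\bibitem{MihalikHNN}
Michael Mihalik,
\emph{Near ascending HNN-extensions and a combination result for semistability at infinity},
arXiv:2206.04152.

\bibitem{Manual}
Michael Mihalik,
\emph{A manual for ends, semistability and simple connectivity at infinity
for groups and spaces},
arXiv:2507.17060.

\bibitem{MihalikMCG}
Michael Mihalik,
\emph{The higher connectivity at infinity of mapping class groups},
arXiv:2602.12191.

\bibitem{Popa}
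Sorin Popa,
\emph{Some computations of $1$-cohomology groups and construction of
non-orbit-equivalent actions},
J. Inst. Math. Jussieu \textbf{5} (2006), 309--332.

\bibitem{Vogtmann}
Karen Vogtmann,
\emph{End invariants of the group of outer automorphisms of a free group},
Topology \textbf{34} (1995), 533--545.

\end{thebibliography}
\end{document}
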